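\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ci}{\mathbb{C}_\infty}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Poincaré series and the residue theorem]{Non-Archimedean Poincaré series and the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger-Guesneau and Papikian attach Poincaré series on the Drinfeld half-plane to finite families of geodesics on the Bruhat--Tits tree. We give short proofs of their four main theorems, without using the tree or analytic reduction. Convergence follows from an estimate on matrix norms. Their two theorems on the span, for $\Gamma(\fn)$ and for quaternionic groups, follow from one sharper statement: in each even weight at least $4$, the series attached to geodesics without a common end span exactly the doubly cuspidal forms. We prove this with a kernel of Bers and the residue theorem. Finally, we obtain the expansion at the cusps of the family that produces $h$ and $\Delta$ by enlarging the lattice of periods.
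\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and background}

Over $\mathbb{C}$, completeness of a family of Poincaré series is usually proved by duality: a cusp form orthogonal to the family must vanish. For Kleinian groups there is also a form of this duality based on meromorphic Eichler integrals, which Ahlfors \cite{Ahlfors} and Bers \cite{Bers67,Bers71} construct by averaging a modified Cauchy kernel; see \cite[\S2]{Tuite} for a recent account. In that theory, cusp forms are spanned by Poincaré series of rational functions with simple poles in the limit set; see Kra \cite{Kra}.

In the non-Archimedean setting, Kurihara \cite{Kurihara} attached Poincaré series to families of geodesics on the Bruhat--Tits tree. He showed that they span the automorphic forms for torsion-free cocompact lattices in $\PGL_2(\mathbb{Q}_p)$. Berger-Guesneau and Papikian \cite{BGP} carried the construction over to function fields and to groups with cusps. Their main theorems give convergence in four cases, a lower bound for the dimension of the span for $\Gamma(\fn)$, completeness for quaternionic groups, and the order of vanishing of one explicit family.

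Their results on the span use Kurihara's method. One describes the quotient graph, finds bases of differentials on the components of the reduction, lifts them, adds a series for each edge, proves independence, and counts. Torsion needs a separate trace argument. We show that the kernel of Bers replaces all of these steps and determines the span exactly. We also shorten the proofs of the other two theorems. No result of \cite{BGP} or \cite{Kurihara} is used.

\subsection*{Notation}

We mostly follow \cite{BGP}. Thus $q$ is a power of a prime $p$, $A=\Fq[T]$, $F=\Fq(T)$, $F_\infty=\Fq(\!(1/T)\!)$ with $|T|=q$, and $G=\GL_2(A)$. For monic nonconstant $\fn\in A$, the principal congruence subgroup of level $\fn$ is $\Gamma(\fn)$. Let $\Ci$ be a completed algebraic closure of $F_\infty$, let $\Omega=\Ci\setminus F_\infty$, and let $|z|_i$ be the distance from $z$ to $F_\infty$. The affinoids $U_m=\{|z|\leqslant q^m,\ |z|_i\geqslant q^{-m}\}$ cover $\Omega$ admissibly.

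For distinct $a,b\in\PP(F_\infty)$ put
\[
u(z;a,b)\coloneqq\frac1{z-b}-\frac1{z-a},
\]
where $1/(z-\infty)$ means $0$. Take distinct pairs $\{a_1,b_1\},\dots,\{a_r,b_r\}$ of such points, called \emph{endpoints}, and integers $k_i\geqslant1$ with sum $k$. Set
\[
s(z)\coloneqq\prod_{i=1}^r u(z;a_i,b_i)^{k_i}.
\]
For $\gamma\in\GL_2(F_\infty)$ write $(\varphi|\gamma)(z)\coloneqq\varphi(\gamma z)\gamma'(z)^k$; this is the pullback action on $k$-forms $\varphi(z)(\dd z)^k$. Comparing poles and residues in each factor shows that $s|\gamma$ is the product with endpoints $\gamma^{-1}a_i,\gamma^{-1}b_i$.

Let $\Gamma\subset\GL_2(F_\infty)$ be a discrete subgroup on which $|\det|=1$. Fix $l\in\mathbb{Z}$ and put $\chi\coloneqq\det^l$. If a subgroup $H\subset\Gamma\cap\ker\chi$ fixes all the endpoints, the associated \emph{Poincaré series} is
\begin{equation}\label{eqPS}
\sum_{[\gamma]\in H\backslash\Gamma}\chi(\gamma)\,s|\gamma .
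\end{equation}

We call $\Gamma$ \emph{quaternionic} if it has finite index in the unit group of a maximal $A$-order in a quaternion division algebra over $F$ split at $\infty$. The space of modular forms of weight $2k$ and type $m$ is $M_{2k,m}(\Gamma)$. Those of order at least $n$ at every cusp form the subspace $M^n_{2k,m}(\Gamma)$. The type is omitted for $\Gamma(\fn)$.

\subsection*{Main results}

The first statement is the convergence theorem \cite[Theorem 3.2.2]{BGP}.

\begin{theorem*}[Theorem \ref{thmConv}]
The series \eqref{eqPS} converges locally uniformly on $\Omega$ in each of these cases:
\begin{enumerate}
\item[(i)] $r=1$, and $H$ is generated by a hyperbolic element $\delta$ (one whose eigenvalues have different absolute values) fixing $a_1$ and $b_1$;
\item[(ii)] $H$ is trivial, and no point belongs to all the pairs;
\item[(iii)] $H$ is trivial, $\Gamma$ is commensurable with $G$, $r=1$, and both endpoints lie in $\PP(F)$;
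\item[(iv)] $H$ is trivial, $\Gamma$ is commensurable with $G$, $r\geqslant2$, and the pairs share a point of $\PP(F)$.
\end{enumerate}
\end{theorem*}

Our central result identifies the span of the series of case (ii).

\begin{theorem*}[Proposition \ref{propCusp} and Theorem \ref{thmSpan}]
Let $\Gamma$ be a congruence subgroup of $G$ or a quaternionic group. Suppose that $k\geqslant2$ and that $\chi$ is trivial on the scalars in $\Gamma$. Then the series of case \textnormal{(ii)} span exactly $M^2_{2k,k+l}(\Gamma)$. Those with $2k$ distinct endpoints suffice.
\end{theorem*}

A quaternionic group has no cusps, so this contains \cite[Theorem 5.2.1]{BGP}. If the modular curve of $\Gamma(\fn)$ has genus $g$ and $c$ cusps, the span has dimension $(2k-1)(g-1)+(2k-2)c$. This implies the lower bound $(2k-1)(g-1)+kc$ of \cite[Theorem 5.1.1]{BGP}, and exceeds it when $k\geqslant3$.

The last statement is \cite[Theorem 6.3.1]{BGP}.

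\begin{theorem*}[Theorem \ref{thmFamily}]
Let $q$ be odd and $1\leqslant\kappa\leqslant q-1$. Suppose that the pairs partition $\PP(\Fq)$ and that all $k_i$ equal $\kappa$. Then the Poincaré series for $\Gamma(\fn)$ has order exactly $\kappa q$ at the cusps lying in the image of $\PP(\Fq)$.
\end{theorem*}

We also recover its leading term, and the expressions for $h$ and $\Delta$. Partial fractions and conjugation by translations in $\Fq$ are already used in \cite[\S6.3]{BGP}. The simplification is to sum over $\Fq+\fn A$ before expanding. Only one coefficient then has to be computed, and no binomial congruences are needed.

\begin{remark*}
The longer method of \cite{BGP} also yields nonvanishing criteria and an explicit independent family, which duality does not provide. We do not address their conjectures on the orders of vanishing of particular series.
\end{remark*}

\section{Poincaré series}

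\subsection{Convergence}

For $B\geqslant1$ let
\[
W_B\coloneqq\{z\in\Omega:\max(1,|z|)\leqslant B|z|_i\}.
\]
Then $U_m\subset W_{q^{2m}}$. The set $W_1=\{|z|=|z|_i\geqslant1\}$ will be used at the cusps.

\begin{theorem}\label{thmConv}
In cases \textnormal{(i)--(iv)}, the series \eqref{eqPS} converges uniformly on every $W_B$. In particular, its sum is holomorphic on $\Omega$.
\end{theorem}

\begin{proof}
Let $\|\cdot\|$ denote the largest absolute value of an entry of a vector or matrix. Implied constants will not depend on $\gamma$ or on $z\in W_B$. We have $\|\gamma\|\geqslant1$ on $\Gamma$. Only finitely many $\gamma\in\Gamma$ have norm below a given bound, since $\Gamma$ is discrete and $|\det|=1$. It therefore suffices to prove $|(s|\gamma)(z)|\ll\|\gamma\|^{-1}$ for one representative $\gamma$ of each coset.

For a row vector $v=(c,d)\in F_\infty^2$ write $v(z)=cz+d$. From $|c||z|_i\leqslant|v(z)|$ and $d=v(z)-cz$ we get
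\begin{equation}\label{eqNorm}
\|v\|\leqslant B\,|v(z)|\qquad(z\in W_B).
\end{equation}
Put $v_a=(1,-a)$ for $a\in F_\infty$, and $v_\infty=(0,1)$. Then
\[
u(\gamma z;a,b)\gamma'(z)=\frac{\det(v_b,v_a)\det\gamma}{(v_a\gamma)(z)\,(v_b\gamma)(z)},
\]
so that
\[
|(s|\gamma)(z)|\ll\prod_{i=1}^rN_i(\gamma)^{-k_i},\qquad N_i(\gamma)\coloneqq\|v_{a_i}\gamma\|\,\|v_{b_i}\gamma\|.
\]
For distinct endpoints $a,b$, the matrix with rows $v_a\gamma,v_b\gamma$ is a fixed invertible matrix times $\gamma$. Taking its determinant and its norm gives
\begin{equation}\label{eqRows}
\|v_a\gamma\|\,\|v_b\gamma\|\gg1,\qquad\max(\|v_a\gamma\|,\|v_b\gamma\|)\gg\|\gamma\|.
\end{equation}
Thus $N_i(\gamma)\gg1$ for all $i$, and we need only one $i$ with $N_i(\gamma)\gg\|\gamma\|$.

In case (i), $v_{a_1}$ and $v_{b_1}$ are left eigenvectors for the two eigenvalues of $\delta$. Replacing $\gamma$ by a suitable $\delta^n\gamma$, we may keep $\|v_{a_1}\gamma\|/\|v_{b_1}\gamma\|$ between two positive constants. Then \eqref{eqRows} gives $N_1(\gamma)\gg\|\gamma\|^2$.

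In the other cases, choose an endpoint $a$ minimizing $\|v_a\gamma\|$. By \eqref{eqRows}, every endpoint $b\neq a$ has $\|v_b\gamma\|\gg\|\gamma\|$. If the $i$-th pair omits $a$, then $N_i(\gamma)\gg\|\gamma\|^2$. If all pairs contain $a$, we are in case (iii) or (iv), and $a\in\PP(F)$. The vectors in $v_aG$ are then nonzero and have a common denominator, so their norms are bounded below. As $\Gamma$ is covered by finitely many sets $G\gamma_j$, we get $\|v_a\gamma\|\gg1$. Hence $N_1(\gamma)\gg\|\gamma\|$.
\end{proof}

\begin{remark}
In \cite{BGP} the theorem is also phrased as condition \textbf{(P)}: only finitely many cosets $H\gamma$ move the base vertex to within a given distance of all the geodesics $[a_i\to b_i]$. Our estimate gives this form too. The translated vertex is the class of the lattice $\{v:\|v\gamma\|\leqslant1\}$. The vertices of $[a_i\to b_i]$ are the classes of lattices spanned by multiples of $v_{a_i}$ and $v_{b_i}$. The largest sublattice of this shape has index $N_i(\gamma)/|\det(v_{a_i},v_{b_i})|$, and the distance to the geodesic is $\log_q$ of this index.
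\end{remark}

\section{Modular forms and cusps}\label{secModular}

From now on $\Gamma$ is a congruence subgroup of $G$ or a quaternionic group. Let $Z\subset\Fq^\times$ be its group of scalars, and assume $\chi(Z)=1$, that is, $2l\equiv0\bmod\#Z$. Put
\[
\Theta\varphi=\Theta_\Gamma\varphi\coloneqq\sum_{[\gamma]\in Z\backslash\Gamma}\chi(\gamma)\,\varphi|\gamma .
\]
Summing over $\Gamma$ instead multiplies this by $\#Z$, which is nonzero in $\Ci$.

We recall the standard foundations; see \cite[\S\S1--2]{GR} for congruence subgroups and \cite{GvdP} for compact quotients. The action of $\Gamma$ on $\Omega$ is discontinuous: stabilizers are finite, and each orbit meets each $U_m$ in a finite set. After adding finitely many cusps, none in the quaternionic case, $\Gamma\backslash\Omega$ becomes a smooth projective curve $X_\Gamma$. Meromorphic differentials on $X_\Gamma$ are algebraic, so their residues sum to zero.

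For an additive subgroup $\Lambda\subset A$ of finite index, let
\[
e_\Lambda(z)\coloneqq z\prod_{0\neq b\in\Lambda}\Big(1-\frac zb\Big),\qquad t_\Lambda(z)\coloneqq\frac1{e_\Lambda(z)}=\sum_{b\in\Lambda}\frac1{z+b}.
\]
The function $e_\Lambda$ is additive, and it is $\Fq$-linear if $\Lambda$ is an $\Fq$-vector space. We have $\dd z=-t_\Lambda^{-2}\dd t_\Lambda$. For large $R\in q^{\mathbb{Z}}$, the function $t_\Lambda$ identifies $\Lambda\backslash\{|z|_i\geqslant R\}$ with a punctured disc.

Write $\sigma_b\coloneqq\begin{psmallmatrix}1&b\\0&1\end{psmallmatrix}$. For a congruence subgroup $\Gamma$, orders at $\infty$ are measured in $t=t_\Lambda$, where $\Lambda=\{b:\sigma_b\in\Gamma\}$. A neighbourhood of this cusp in $X_\Gamma$ is the quotient of the $t$-disc by $\Gamma_\infty/\Lambda$, where $\Gamma_\infty$ is the stabilizer of $\infty$. Any other cusp is $\nu\infty$ with $\nu\in G$, and is treated by passing to $\nu^{-1}\Gamma\nu$ and $f|\nu$. The space $M_{2k,k+l}(\Gamma)$ consists of the $f$ that are holomorphic on $\Omega$ and at the cusps and satisfy $f|\gamma=\chi(\gamma)^{-1}f$ for $\gamma\in\Gamma$. It is finite-dimensional.

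\subsection{Expansions at cusps}

Since $F_\infty/\Lambda$ is compact, every $z$ with $|z|_i$ large has a $\Lambda$-translate in $W_1$. So a series of $\Lambda$-periodic holomorphic functions that converges uniformly on $W_1$ converges uniformly near $t_\Lambda=0$, and may be expanded in $t_\Lambda$ term by term. Moreover,
\begin{equation}\label{eqGrowth}
|e_\Lambda(z)|=|z|\prod_{0\neq b\in\Lambda}\max(1,|z|/|b|)\qquad(z\in W_1).
\end{equation}
Hence $t_\Lambda$ decays on $W_1$ faster than any power of $1/|z|$.

The next lemma is the usual computation behind Goss polynomials \cite[\S3]{Gekeler}.

\begin{lemma}\label{lemPeriod}
Let $x\in F_\infty$, $t=t_\Lambda$, and $P_n(z)\coloneqq\sum_{b\in\Lambda}(z-x+b)^{-n}$. Then $P_1=t+O(t^2)$, and $P_n=O(t^2)$ for $n\geqslant2$. If $\Lambda$ is an $\Fq$-vector space and $n\leqslant q$, then $P_n=t^n+O(t^{n+1})$.
\end{lemma}

\begin{proof}
Additivity gives $P_1=t/(1-e_\Lambda(x)t)$ and, for small $y$,
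\[
\sum_{n\geqslant1}P_n\,y^{n-1}=t(z-x-y)=\sum_{m\geqslant0}e_\Lambda(y)^mP_1^{m+1}.
\]
Compare coefficients of $y^{n-1}$. The term $m=0$ contributes only for $n=1$. In the $\Fq$-linear case $e_\Lambda(y)\equiv y\bmod y^q$, so $P_n=P_1^n$ for $n\leqslant q$.
\end{proof}

\begin{proposition}\label{propCusp}
If no point belongs to all the pairs, then $\Theta s\in M^2_{2k,k+l}(\Gamma)$.
\end{proposition}

\begin{proof}
Theorem \ref{thmConv} gives holomorphy on $\Omega$, and reindexing gives the transformation law. Since $(\Theta_\Gamma s)|\nu=\Theta_{\nu^{-1}\Gamma\nu}(s|\nu)$, we need only consider the cusp $\infty$. Each $s|\gamma$ is a product of $k\geqslant2$ factors that vanish at $z=\infty$. Hence the coefficients of the terms $(z-x)^{-1}$ in its partial fraction decomposition sum to zero. Lemma \ref{lemPeriod} gives $\sum_{b\in\Lambda}s|\gamma\sigma_b=O(t^2)$. Multiply by $\chi(\gamma)$ and sum over $Z\backslash\Gamma/\Lambda$.
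\end{proof}

\section{The span of the Poincaré series}

\subsection{The spanning theorem}

Let $k\geqslant2$. Fix an infinite $\Gamma$-stable set $S\subset\PP(F_\infty)$. One may take all of $\PP(F_\infty)$, or $\PP(F)$ when $\Gamma\subset G$. Let $V$ be the span of the products $\prod_{i=1}^ku(z;a_i,b_i)$ with $2k$ distinct endpoints in $S$.

\begin{theorem}\label{thmSpan}
We have $\Theta V=M^2_{2k,k+l}(\Gamma)$.
\end{theorem}

We first describe $V$ by its poles.

\begin{lemma}\label{lemV}
A rational function $\varphi$ lies in $V$ if and only if all poles of $\varphi(z)(\dd z)^k$ on $\PP$ are simple and lie in $S$.
\end{lemma}

\begin{proof}
The poles of the $k$-form of a generator are simple and are exactly its endpoints. Conversely, let $\varphi\neq0$ satisfy the condition. Its $k$-form has a divisor of degree $-2k$, hence at least $2k$ poles. Take a generator whose endpoints are among them. Subtracting a suitable multiple of it removes one pole and creates none. Now use induction on the number of poles.
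\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSpan}]
Write $M=M^2_{2k,k+l}(\Gamma)$. By Proposition \ref{propCusp}, $\Theta V\subset M$. Let $\ell$ be a linear form on $M$ that vanishes on $\Theta V$, and let $f\in M$. We show that $\ell(f)=0$ by writing it as a sum of residues on $X_\Gamma$.

\medskip\noindent\textit{Step 1: the linear form.}
All but countably many points of $\Omega$ have stabilizer $Z$, and a form vanishing at all such points is zero. So the evaluations at these points span the dual of the finite-dimensional space $M$. Equivalent points give proportional evaluations. Thus $\ell$ is a finite sum $\sum_j\mu_j\operatorname{ev}_{z_j}$, where the $z_j$ are pairwise inequivalent and have stabilizer $Z$.

Let $Y\coloneqq\bigcup_j\Gamma z_j$. For $w=\gamma z_j$ put $\mu_w\coloneqq\mu_j\chi(\gamma)\gamma'(z_j)^k$. For a rational function $\varphi$ without poles in $Y$, define
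\[
L(\varphi)\coloneqq\sum_j\mu_j\,(\Theta\varphi)(z_j)=\sum_{w\in Y}\mu_w\varphi(w)
\]
whenever the last sum converges. Then $L(\varphi|\gamma)=\chi(\gamma)^{-1}L(\varphi)$ for $\gamma\in\Gamma$, and $L(V)=0$.

\medskip\noindent\textit{Step 2: a meromorphic form of weight $2-2k$.}
Choose a polynomial $Q$ of degree $2k-1$ with distinct roots in $S\setminus\{\infty\}$. For $x\in\Omega\setminus Y$, apply $L$ to the kernel of Bers:
\[
K_x(z)\coloneqq\frac{Q(x)}{Q(z)(z-x)},\qquad
E(x)\coloneqq L(K_x)=Q(x)\sum_{w\in Y}\frac{\mu_w}{Q(w)}\cdot\frac1{w-x}.
\]
Up to a constant, $1/Q$ is a product $\prod_{i=1}^ku(z;a_i,b_i)$ whose endpoints are $\infty$ and the roots of $Q$. So $\mu_w/Q(w)\to0$ by case (ii) of Theorem \ref{thmConv}. Only finitely many $w\in Y$ lie in $U_m$, and the others are at distance at least $q^{-m}$ from $U_m$. Hence $E$ is meromorphic on $\Omega$. Its poles are simple and lie in $Y$, and its residue at $w$ is $-\mu_w$.

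Call a rational function $\varphi$ a \emph{kernel at $x$} if it has residue $1$ at $x$ and all poles of $\varphi(z)(\dd z)^k$ are simple and lie in $S\cup\{x\}$. The function $K_x$ is one: it is $O(z^{-2k})$, so its $k$-form is regular at $\infty$. By Lemma \ref{lemV}, two kernels at $x$ differ by an element of $V$. Therefore $E(x)=L(\varphi)$ for \emph{every} kernel $\varphi$ at $x$. For $\gamma\in\Gamma$, the function $\gamma'(x)^{1-k}K_{\gamma x}|\gamma$ is a kernel at $x$, so
\[
E(x)=\chi(\gamma)^{-1}\gamma'(x)^{1-k}E(\gamma x).
\]
It follows that the differential $\eta\coloneqq E(x)f(x)\,\dd x$ is $\Gamma$-invariant.

\medskip\noindent\textit{Step 3: the cusps.}
Suppose that $\Gamma\subset G$. We claim that $\eta$ is holomorphic in the parameter $t$ at each cusp. For $\nu\in G$, the data $\nu^{-1}\Gamma\nu$, $\nu^{-1}S$ and $\varphi\mapsto L(\varphi|\nu^{-1})$ have the same form as $\Gamma$, $S$ and $L$. The description by kernels shows that the function attached to them is $\nu'(x)^{1-k}E(\nu x)$. So it is enough to treat $\infty$.

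If $\gamma\in G$ has bottom row $v$, then $\|v\|\geqslant1$ and $|\gamma z|_i=|z|_i/|v(z)|^2$ \cite[(1.1.5)]{GR}. By \eqref{eqNorm}, $|w|_i$ is therefore bounded on $Y$. For large $x\in W_1$ we get $|w-x|\geqslant|x|_i=|x|$ for all $w\in Y$, whence
\[
|E(x)|\ll|x|^{2k-2}.
\]
Being $\Lambda$-periodic, $E$ is a holomorphic function on a punctured $t$-disc, and $tE\to0$ as $t\to0$ by \eqref{eqGrowth}. Thus $E$ is holomorphic at $t=0$. Since $f=O(t^2)$, so is $\eta=-Eft^{-2}\,\dd t$.

\medskip\noindent\textit{Step 4: the residue theorem.}
By Steps 2 and 3, $\eta$ descends to a meromorphic differential on $X_\Gamma$. The maps from $\Omega$ and from the $t$-discs to $X_\Gamma$ are tamely ramified. Indeed, the stabilizer of $z\in\Omega$ embeds in $\Ci^\times$ by $\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\mapsto cz+d$, and $\Gamma_\infty/\Lambda$ embeds in $(\Fq^\times)^2$. Under a tame map of index $e$, a differential of order $n$ pulls back to one of order $e(n+1)-1$, so poles pull back to poles.

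The descended differential is therefore regular away from the images of the $z_j$. The quotient map is unramified at $z_j$, so the residue there is $-\mu_jf(z_j)$. The residues sum to zero, which says that $\ell(f)=0$.
\end{proof}

\subsection{The groups $\Gamma(\fn)$ and quaternionic groups}

\begin{corollary}
Let $k\geqslant2$, and let $X_{\Gamma(\fn)}$ have genus $g$ and $c$ cusps. The series of case \textnormal{(ii)} for $\Gamma(\fn)$ span the subspace $M^2_{2k}(\Gamma(\fn))$ of $M^1_{2k}(\Gamma(\fn))$. Its dimension is
\[
(2k-1)(g-1)+(2k-2)c\ \geqslant\ (2k-1)(g-1)+kc.
\]
\end{corollary}

\begin{proof}
Only the dimension remains to be found. The group $\Gamma(\fn)$ has no torsion of order prime to $p$, so it acts freely on $\Omega$ and $t$ is a uniformizer at each cusp. Hence $f\mapsto f(z)(\dd z)^k$ identifies $M^2_{2k}(\Gamma(\fn))$ with the $k$-forms on $X_{\Gamma(\fn)}$ that are regular off the cusps and have poles of order at most $2k-2$ there. The corresponding line bundle has degree $k(2g-2)+(2k-2)c$. This exceeds $2g-2$ because $c\geqslant2$, and Riemann--Roch gives the formula.
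\end{proof}

\begin{corollary}
Let $\Gamma$ be quaternionic, $k\geqslant2$, and $2l\equiv0\bmod\#Z$. The series of case \textnormal{(ii)} span $M_{2k,k+l}(\Gamma)$.
\end{corollary}

\begin{proof}
There are no cusps, so $M^2_{2k,k+l}(\Gamma)=M_{2k,k+l}(\Gamma)$.
\end{proof}

\section{Known cusp forms as Poincaré series}

\subsection{The series with endpoints $\PP(\Fq)$}

Let $q$ be odd, and partition $\PP(\Fq)$ into $r=(q+1)/2$ pairs $\{a_i,b_i\}$. Then
\[
\prod_{i=1}^ru(z;a_i,b_i)=\frac{C_0}{z^q-z}
\]
for some $C_0\in\Fq^\times$. For $1\leqslant\kappa\leqslant q-1$, let $s$ be the $\kappa$-th power of this function, so that $2k=\kappa(q+1)$. Set
\[
f_\kappa^{\fn}\coloneqq\sum_{\gamma\in\Gamma(\fn)}s|\gamma,\qquad t\coloneqq t_{\fn A},\qquad\varepsilon\coloneqq e_{\fn A}(1)\neq0 .
\]
We will expand in $\tau\coloneqq t_\Lambda$ for the larger lattice $\Lambda\coloneqq\Fq\oplus\fn A$.

\begin{theorem}\label{thmFamily}
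The function $f_\kappa^{\fn}$ is $\Lambda$-periodic, and
\[
f_\kappa^{\fn}=(-C_0\tau)^\kappa+O(\tau^{\kappa+1})=C_0^\kappa\varepsilon^{\kappa(q-1)}t^{\kappa q}+O(t^{\kappa(q+1)}).
\]
It has order exactly $\kappa q$ at each cusp of $\Gamma(\fn)$ in the image of $\PP(\Fq)$.
\end{theorem}

For $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in G$, consider the Moore determinant
\[
D_\gamma(z)\coloneqq(az+b)^q(cz+d)-(az+b)(cz+d)^q .
\]
Substitution gives $s|\gamma=C_0^\kappa(\det\gamma)^kD_\gamma^{-\kappa}$. Since $X^qY-XY^q$ is $\Fq$-bilinear and alternating,
\begin{equation}\label{eqMoore}
D_{\nu\gamma}=(\det\nu)D_\gamma\qquad(\nu\in\GL_2(\Fq)).
\end{equation}

\begin{lemma}\label{lemPartial}
The roots $x$ of $D_\gamma$ are simple and lie in $F$. With $\rho_x\coloneqq D_\gamma'(x)^{-\kappa}$, we have
\[
D_\gamma(z)^{-\kappa}=\sum_x\frac{\rho_x}{(z-x)^\kappa},\qquad\sum_x\rho_x=0.
\]
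\end{lemma}

\begin{proof}
The factorization $X^qY-XY^q=Y\prod_{\beta\in\Fq}(X-\beta Y)$ gives the first assertion and shows that $\deg D_\gamma\geqslant q$. At a root $x$, the polynomial $D_\gamma(x+y)$ involves only $y$, $y^q$ and $y^{q+1}$. Therefore
\[
D_\gamma(x+y)^{-\kappa}=\rho_x\,y^{-\kappa}\big(1+O(y^{q-1})\big).
\]
As $\kappa\leqslant q-1$, the principal part is $\rho_xy^{-\kappa}$. This proves the decomposition. Multiplying it by $z^\kappa$ and letting $z\to\infty$ gives $\sum_x\rho_x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFamily}]
We have $f_\kappa^{\fn}=C_0^\kappa\sum_{\gamma\in\Gamma(\fn)}D_\gamma^{-\kappa}$, uniformly on $W_1$. The elements with $c=0$ are the $\sigma_b$ with $b\in\fn A$. Since $D_I=z^q-z$ has derivative $-1$, Lemmas \ref{lemPartial} and \ref{lemPeriod} show that they contribute
\[
(-1)^\kappa\sum_{\lambda\in\Lambda}(z+\lambda)^{-\kappa}=(-\tau)^\kappa+O(\tau^{\kappa+1})
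\]
to the sum.

Let $\lambda=\beta+b\in\Fq\oplus\fn A$ act on the remaining elements by $\gamma\mapsto\sigma_{-\beta}\gamma\sigma_\lambda$. This preserves $\Gamma(\fn)$, which is normal in $G$. The action is free, since the bottom row $(c,d)$ becomes $(c,d+c\lambda)$. By \eqref{eqMoore}, it replaces $D_\gamma(z)$ by $D_\gamma(z+\lambda)$. By the same two lemmas, each orbit contributes
\[
\sum_{\lambda\in\Lambda}D_\gamma(z+\lambda)^{-\kappa}=\sum_x\rho_x\big(\tau^\kappa+O(\tau^{\kappa+1})\big)=O(\tau^{\kappa+1}).
\]
This proves the periodicity and the expansion in $\tau$.

Next, $e_\Lambda=e_{\fn A}-\varepsilon^{1-q}e_{\fn A}^q$, because both sides are entire, have derivative $1$, and vanish exactly on $\Lambda$. Hence
\[
-\tau=\frac{\varepsilon^{q-1}t^q}{1-\varepsilon^{q-1}t^{q-1}}.
\]
This gives the expansion in $t$ with error $O(t^{\kappa q+q-1})$, and $\kappa q+q-1\geqslant\kappa(q+1)$.

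Finally, \eqref{eqMoore} gives $s|\nu=(\det\nu)^{k-\kappa}s$ for $\nu\in\GL_2(\Fq)$. By normality,
\begin{equation}\label{eqSym}
f_\kappa^{\fn}|\nu=(\det\nu)^{k-\kappa}f_\kappa^{\fn}.
\end{equation}
As $\GL_2(\Fq)$ is transitive on $\PP(\Fq)$, the order is the same at all the cusps in question.
\end{proof}

\subsection{The forms $h$ and $\Delta$}

Let $h\in M_{q+1,1}(G)$ be Gekeler's form, scaled as in \cite{BGP} so that $h=-t_A+O(t_A^2)$. It has no zero on $\Omega$, since $\Delta=-h^{q-1}$ is the discriminant up to normalization \cite{Gekeler}. We recover \cite[Theorem 6.4.3]{BGP}.

\begin{corollary}
For $1\leqslant\kappa\leqslant q-1$ we have $f_\kappa^T=C_0^\kappa h^\kappa$. In particular, $f_{q-1}^T=-\Delta$.
\end{corollary}

\begin{proof}
For $\fn=T$ we have $\Lambda=A$ and $G=\Gamma(T)\GL_2(\Fq)$. By \eqref{eqSym}, $f_\kappa^T$ has weight $\kappa(q+1)$ and type $\kappa$ for $G$. So $f_\kappa^T/h^\kappa$ is $G$-invariant and holomorphic on $\Omega$. By Theorem \ref{thmFamily}, it takes the value $C_0^\kappa$ at the only cusp of $X_G$. It is therefore equal to this constant.
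\end{proof}

\end{document}
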